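\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}

\def\CC{{\mathcal{C}}}
\def\CE{{\mathcal{E}}}
\def\CQ{{\mathcal{Q}}}
\def\hE{\widehat{\CE}}
\def\bZ{{\mathbb Z}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\Ann{\operatorname{Ann}\nolimits}
\def\HHH{\operatorname{H}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\End{\operatorname{End}\nolimits}
\def\Ext{\operatorname{Ext}\nolimits}
\def\Rad{\operatorname{Rad}\nolimits}
\def\GL{\operatorname{GL}\nolimits}
\def\Proj{\operatorname{Proj}\nolimits}
\def\wExt{\widehat{\Ext}}

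\title[Algebras that are Cohomology Rings of Modules]
{The Algebras that Occur, up to Nilpotence, as the Cohomology of a Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. We
determine, up to nilpotent ideals, which graded algebras are cohomology
rings of indecomposable modules for finite groups. The algebras
$\Ext^*_{kG}(M,M)/\Rad$ are precisely $k$, the polynomial rings $k[t]$,
and the semiprime nonnegatively graded algebras that are local in degree
zero, are finite over a finitely generated center, and have all
components of dimension at least two. There is a similar
characterization for complete cohomology rings, which is a converse to
Carlson's structure and nilpotence theorems.
\end{abstract}

\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$, and suppose
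that $M$ is a finitely generated module for a finite group $G$. In
\cite{C85}, Carlson studied the ring $\CE_M=\Ext^*_{kG}(M,M)$. It is a
finite module over a finitely generated central subalgebra and its radical
is nilpotent, but it can have matrix algebras as quotients. In \cite{C22},
extending work of Benson and Carlson \cite{BC} on the trivial module, he
considered the complete cohomology ring $\hE_M=\wExt^*_{kG}(M,M)$. He
defined ideals $I\subseteq J$ by conditions on growth. He proved that $I$
is nilpotent, that $\hE_M/I$ is periodic in large negative degrees, and
that the negative part of $\hE_M$ is nilpotent when $M$ is indecomposable
and neither projective nor periodic. All of these theorems are
restrictions on the rings that can occur. They leave open what other
restrictions there are.

In this paper we answer that question, up to nilpotent ideals and with the
group allowed to vary. We first sharpen the nilpotence theorem: for $M$ as
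above, the whole ideal $J$ is nilpotent. Our main result, Theorem
\ref{thm:main}, says that no restriction remains. Every graded algebra
which has the required finiteness and periodicity, is local in degree zero
and has $J$ nilpotent is the quotient of some $\hE_M$ by a nilpotent ideal,
with $M$ indecomposable. The isomorphism holds in every degree and
involves no regrading. It follows that the algebras $\CE_M/\Rad\CE_M$ can
be listed exactly (Theorem \ref{thm:reduced}). The groups
$\GL_n(q)\times(\bZ/p)^3$ suffice for all of them.

The closest earlier realization theorems are about varieties and modules
rather than rings. Every closed homogeneous subvariety is the variety of a
module \cite{C84}. Avramov and Iyengar \cite{AI} construct modules whose
cohomology is induced from a prescribed graded module over a polynomial
ring. Modules with large periods, which give the rings $k[t]$ for
particular degrees of $t$, appear in \cite{C79} and \cite{BCp}.

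The proof has two parts. In Section \ref{sec:modules} we combine a version
of the construction in \cite{AI} with a matrix argument of the type used
to prove wildness \cite{Br, GP}. This realizes an algebra $B$ in large
degrees. In low degrees, the passage to the stable category may add any
global section of the sheaf defined by $B$, including idempotents that
decompose the module. The other part, in Section \ref{sec:thick}, shows
that all unwanted sections can be obstructed by a noncommutative nilpotent
thickening. This is an analogue of the theorems of Hartshorne \cite{Ha}
and Hironaka--Matsumura \cite{HM} on formal functions. Those theorems need
a connected variety, and ours does not.

The last section gives examples. Every projective variety and every
central simple algebra over a function field occurs. Also, although the
variety of an indecomposable module is connected \cite{C84}, the
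projectivized spectrum of its cohomology ring can be disconnected.

\section{Notation and definitions}
Here we fix conventions for graded algebras and for cohomology. Algebras
are associative, unital, $\bZ$-graded $k$-algebras. Their modules, ideals
and homomorphisms are graded, and $|x|$ is the degree of $x$. We write
$\Hom^*$ for the sum of the spaces of homogeneous maps of all degrees.

A \emph{polynomial ring} $S$ is commutative, with finitely many variables
of positive degree. The variables generate an ideal $\fm$. An
\emph{$S$-algebra} is an algebra with a homomorphism from $S$ to its
center. It is \emph{finite} if it is finitely generated as an $S$-module.
The symbol $\dim$ always means Krull dimension.

For an $S$-module $W$, let $I(W)$ be the \emph{torsion} submodule,
consisting of the elements killed by a power of $\fm$. Let $J(W)$ be the
span of the homogeneous $w$ with $\dim S/\Ann(w)\leq 1$. In an $S$-algebra
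$A$ these are two-sided ideals. If $A^{\geq0}$ is finite over $S$, they do
not depend on $S$. Indeed, a homogeneous $a$ is in $I(A)$ when $A^na=0$
for large $n$, and in $J(A)$ when the spaces $A^na$, $n \geq 0$, have
bounded $k$-dimension. For $A=\hE_M$ they are the ideals $I$ and $J$ of
\cite{C22}.

\begin{defi}\label{def:adm}
A nonzero algebra $A$ is \emph{admissible} if it is an $S$-algebra, for
some polynomial ring $S$, in such a way that
\begin{enumerate}
\item[(a)] $A^{\geq b}$ is a finitely generated $S$-module for every $b$,
and
\item[(b)] for some homogeneous $\zeta\in\fm$, the multiplication
$\zeta:A^n\to A^{n+|\zeta|}$ is bijective for all $n\ll0$.
\end{enumerate}
\end{defi}

In particular, a nonzero finite $S$-algebra is admissible.

We use the ideal transform $\Gamma W=\varinjlim_j\Hom^*_S(\fm^j,W)$ (see
\cite{BS}). There is a natural exact sequence
\begin{equation}\label{eq:gamma}
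0\to I(W)\to W\to \Gamma W\to \HHH^1_\fm(W)\to 0,
\end{equation}
whose last term is torsion, and is artinian if $W$ is finitely generated.
The functor $\Gamma$ is left exact, $\Gamma W$ has no torsion, and
$\Gamma$ turns a map with torsion kernel and cokernel into an isomorphism.
The sequence is unchanged on restricting scalars along $S'\to S$, provided
that $S/\Ann(W)$ is finite over $S'$. If a homogeneous $\zeta\in\fm$ acts
bijectively on $W$, then $\Gamma W=W$. If $W$ is finitely generated and
$W/\zeta W$ has finite length, then $\Gamma W=W[\zeta^{-1}]$.

An $S$-bilinear map extends uniquely to the transforms. So $\Gamma$ takes
$S$-algebras to $S$-algebras, and it preserves the property that a
homomorphism has nilpotent kernel.

All $kG$-modules are finitely generated, and periodic modules are
understood to be nonprojective. We represent objects of the bounded
derived category by bounded below complexes of finitely generated
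injective modules. Then $\Ext^*_{kG}(X,Y)$ is the space of homotopy
classes of chain maps, and $\HHH^*(G,X)=\Ext^*_{kG}(k,X)$ is the
cohomology of $X^G$. As in \cite{C22}, a chain map of any degree commutes
with the differentials. The other sign convention changes products by
$(-1)^{ij}$ in degrees $i,j$, and gives isomorphic algebras.

The stable category is the quotient of the derived category by the bounded
complexes of projectives \cite{Ri}. So each complex $X$ is stably
isomorphic to a module, and
$\Ext^n_{kG}(X,Y)\to\wExt^n_{kG}(X,Y)$ is bijective for large $n$.

\section{The necessary conditions}
In this section we show that $J$ is nilpotent, and that the properties of
$\hE_M/I$ pass to its quotients by nilpotent ideals.

For $\theta\in\HHH^*(G,k)$ homogeneous, of even degree if $p$ is odd, let
$u_\theta:k\to C_\theta$ be the map to the cone of
$\theta:\Omega^{|\theta|}(k)\to k$. If $\theta_1,\dots,\theta_s$ generate
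an ideal of finite codimension, then
$C_{\theta_1}\otimes\dots\otimes C_{\theta_s}$ is projective
\cite[\S5.9]{Be}. We begin with a standard observation.

\begin{lemma}\label{lem:cones}
If $f_1,\dots,f_s\in\hE_M$ are homogeneous and $\theta_if_i=0$ for all
$i$, then $f_s\cdots f_1$ factors through
$C_{\theta_s}\otimes\dots\otimes C_{\theta_1}\otimes M$.
\end{lemma}

\begin{proof}
Write $f_i=g_i(u_{\theta_i}\otimes1)$ with
$g_i\in\wExt^*_{kG}(C_{\theta_i}\otimes M,M)$. Then
$f_2f_1=\pm g_2(1\otimes g_1)(u_{\theta_2}\otimes u_{\theta_1}\otimes 1)$,
and we continue by induction.
\end{proof}

The next lemma is the pigeonhole argument of \cite[Theorem 5.4]{C22}.

\begin{lemma}\label{lem:pigeon}
Suppose that an algebra has a central unit $\zeta$ of degree $n>0$. If
$\fb$ is an ideal whose part in degree zero is nilpotent, then $\fb$ is
nilpotent.
\end{lemma}

\begin{proof}
In a product of $Nn$ homogeneous elements of $\fb$, at least $N+1$ of the
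initial segments have congruent degrees modulo $n$. So the product
contains $N$ consecutive blocks, each of which is a power of $\zeta$ times
an element of $\fb$ of degree zero. For large $N$ it vanishes.
\end{proof}

\begin{thm}\label{thm:nilJ}
For every $M$, the ideal $I$ of $\hE_M$ is nilpotent. If $M$ is
indecomposable and neither projective nor periodic, then $J$ is nilpotent.
\end{thm}

\begin{proof}
Let $S$ be a polynomial ring, on $r$ variables, which maps onto the even
part of $\HHH^*(G,k)$. Lemma \ref{lem:cones}, applied to powers of the
variables, shows that any product of $r$ elements of $I$ is zero. This
recovers \cite[Theorem 5.3]{C22}.

The $S$-module $J\cap\hE_M^{\geq0}$ is finitely generated, of dimension at
most one. Let $\theta_1,\dots,\theta_s$ be homogeneous generators for the
intersection of its annihilator with $\fm$. Then $\theta_iJ\subseteq I$,
so $\theta_i^r$ kills any product of $r$ elements of $J$. By Lemma
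\ref{lem:cones}, any product of $rs$ homogeneous elements of $J$ factors
through
\[
P=C_{\theta_s^r}\otimes\dots\otimes C_{\theta_1^r}\otimes M.
\]
Choose a homogeneous $\zeta\in\fm$ so that
$(\theta_1,\dots,\theta_s,\zeta)$ has finite codimension. Then
$C_\zeta\otimes P$ is projective, and $\zeta$ is a unit in $\hE_P$.

Let $\fb$ be the ideal of $\hE_P$ spanned by the compositions
$P\to M\to P$ of homogeneous classes. Suppose that $\fb$ contains a nonzero
idempotent of degree zero. By the Krull--Schmidt theorem, some
$\Omega^n(M)$ is then a summand of $P$. So $\zeta$ is a unit in $\hE_M$,
and $M$ is periodic, contrary to hypothesis. Hence the degree zero part of
$\fb$ is nilpotent, and $\fb$ is nilpotent by Lemma \ref{lem:pigeon}. It
follows that all sufficiently long products of compositions $M\to P\to M$
vanish.
\end{proof}

\begin{lemma}\label{lem:quot}
Let $A\to A'$ be a surjection of $S$-algebras with nilpotent kernel. If
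$J(A)$ is nilpotent, then so is $J(A')$.
\end{lemma}

\begin{proof}
Suppose that the $m^{th}$ power of the kernel is zero, and that the
homogeneous elements $a_1,\dots,a_m$ map into $J(A')$. There are ideals
$\fc_i$ with $\dim S/\fc_i\leq1$ such that $\fc_ia_i$ is in the kernel.
Then $\fc_1\cdots\fc_m$ kills $a_1\cdots a_m$, so this product is in
$J(A)$.
\end{proof}

\begin{cor}\label{cor:necessary}
Suppose that $M$ is indecomposable and neither projective nor periodic,
and that $A$ is the quotient of $\hE_M/I$ by a nilpotent ideal. Then $A$
is admissible, $A^0$ is local and $J(A)$ is nilpotent.
\end{cor}

\begin{proof}
In view of Theorem \ref{thm:nilJ} and Lemma \ref{lem:quot}, only condition
(b) of Definition \ref{def:adm} needs comment. By
\cite[Theorem 4.2 and Proposition 4.3]{C22}, some $\zeta$ of positive even
degree acts injectively on $\hE_M/I$ in large negative degrees. There the
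$k$-dimensions cannot increase as the degree drops by $|\zeta|$. So they
are bounded, and $\zeta$ is eventually bijective. On $A$, therefore,
$\zeta$ is surjective in large negative degrees and the $k$-dimensions are
bounded. So again it is eventually bijective.
\end{proof}

\section{Nilpotent thickenings}\label{sec:thick}
The goal of this section is to write an algebra with the properties of
Corollary \ref{cor:necessary} as a quotient of some $\Gamma B$, with $B$
finite over a polynomial ring. We need three lemmas first.

\begin{lemma}\label{lem:finite}
Suppose that $F$ is a finitely generated $S$-algebra and $K$ is an ideal
with $F/K$ finite. Then $F/K^n$ is finite for every $n$.
\end{lemma}

\begin{proof}
Let $V$ be a finitely generated $S$-submodule which contains $1$, generates
$F$ and maps onto $F/K$. The finitely generated module $V'=K\cap VV$
generates $K$ as an ideal. So $K^i/K^{i+1}$ is spanned by $(VV')^iV$.
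\end{proof}

A finite $S$-algebra is noetherian. It has finitely many minimal primes,
they are graded, and their intersection is its largest nilpotent ideal
$\Rad A$.

\begin{lemma}\label{lem:primes}
For a finite $S$-algebra $A$, the ideal $J(A)$ is nilpotent if and only if
$\dim A/P\geq2$ for every minimal prime $P$.
\end{lemma}

\begin{proof}
All nonzero elements of $A/P$ have the same annihilator in $S$. So if
$\dim A/P\geq2$ for all $P$, then $J(A)\subseteq\Rad A$. For the converse
we may assume that $\Rad A=0$, by Lemma \ref{lem:quot}. Then $J(A)=0$. The
intersection of the minimal primes other than $P$ is a nonzero submodule
of $A$ which embeds in $A/P$. Hence $\dim A/P\geq2$.
\end{proof}

From here through Theorem \ref{thm:thick}, $A$ is a nonzero finite algebra
over a polynomial ring $S_0$, with $A^0$ local and $J(A)$ nilpotent. Thus
$\dim A\geq2$. We choose a curve that meets every associated variety of
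$A$.

\begin{lemma}\label{lem:curve}
There are a polynomial ring $S=k[u,v,e_1,\dots,e_l]$ and a homomorphism
$S\to S_0$ such that $A$ is finite over $S$ and, for
$\fa=(e_1,\dots,e_l)$,
\begin{enumerate}
\item[(a)] $J(A/\fa A)$ is nilpotent, and
\item[(b)] $\dim S/(\fp+\fa)\geq1$ for each associated prime $\fp\neq\fm$
of the $S$-module $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each nonmaximal associated prime of $A$ in $S_0$, choose a graded
prime of dimension one containing it. Call the resulting finite set $Z$.

Suppose that $d=\dim A>2$, and let $P$ run over the minimal primes of $A$.
By prime avoidance there is a homogeneous $\theta\in S_0$ of positive
degree which lies in every member of $Z$, kills every $A/P$ of dimension
less than $d$, and kills no $A/P$ of dimension $d$. Then
$\dim A/\theta A=d-1$. We claim that $J(A/\theta A)$ is nilpotent.

The map $A/\theta A\to\prod_PA/(P+\theta A)$ has nilpotent kernel, and the
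factors with $\dim A/P<d$ have $J=0$ by Lemma \ref{lem:primes}. So for the
claim we may assume that $A$ is prime of dimension $d$. Extend $\theta$ to
a homogeneous system of parameters for $A$, generating a polynomial ring
$T$. No nonzero element of $T$ is a zero divisor on $A$. If $a\in A$ maps
into $J(A/\theta A)$, then, since $d-1>1$, we have $ha=\theta a'$ for some
$a'\in A$ and $h\in T\setminus\theta T$.

Let $\chi_i(a)$ be the $i^{th}$ coefficient of the characteristic
polynomial of left multiplication by $a$, over the fraction field of $T$.
It lies in $T$, because $a$ is integral and $T$ is normal. From
$h^i\chi_i(a)=\theta^i\chi_i(a')$ we see that $\theta$ divides $\chi_i(a)$
for all $i>0$. By the Cayley--Hamilton theorem a power of $a$ is in
$\theta A$. So $J(A/\theta A)$ is a nil ideal of a noetherian ring, and the
claim follows.

Repeating this step, we obtain an ideal $\fc$ of $S_0$, contained in every
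member of $Z$, such that $A/\fc A$ has dimension two and $J(A/\fc A)$ is
nilpotent. Send the $e_i$ to homogeneous generators of $\fc$, and send
$u,v$ to a homogeneous system of parameters for $A/\fc A$. Then $A$ is
finite over $S$ by Nakayama's lemma, and (a) holds. The associated primes
of $A$ in $S$ are the inverse images of those in $S_0$. So for
$\fp\neq\fm$, the ideal $\fp+\fa$ lies in the inverse image of a member of
$Z$. That inverse image has dimension one, since $S_0/\Ann(A)$ is finite
over $S$.
\end{proof}

Fix such an $S$, and let $R=k[u,v]$. Write $A=F/K$, where
$F=S\langle y_1,\dots,y_m\rangle$ is a free associative $S$-algebra on
homogeneous generators. Let $\CC$ be the category of left $F$-modules
that are finitely generated over $S$ and killed by a power of $K+\fa F$.
Such modules are finitely generated over $R$. The following is the key
step.

\begin{prop}\label{prop:enough}
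Every object of $\CC$ is a quotient of an object of $\CC$ that is free as
an $R$-module.
\end{prop}

\begin{proof}
Let $\CQ$ be the class of such quotients. It is closed under shifts,
finite sums and quotients. We show first that it is closed under
extensions. Let $0\to N_1\to N\to N_2\to0$ be exact, and let
$q_i:P_i\to N_i$ be surjections in $\CC$ with $P_i$ free over $R$. Choose
$n$ so that $\fa^n$ kills $N$, $P_1$ and $P_2$.

Let $P_2'=S/\fa^n\otimes_RP_2$, with $S$ acting on the first factor and
the $y_j$ on the second. Filtering both factors by the powers of $\fa$, we
see that $P_2'$ has a finite filtration by sums of shifts of subquotients
of $P_2$. So $P_2'$ is in $\CC$. It is free over $S/\fa^n$, hence over
$R$, and multiplication is an $F$-linear surjection $P_2'\to P_2$.

Lift the resulting map $P_2'\to N_2$ to an $S$-linear map
$\sigma:P_2'\to N$. Each $y_j\sigma-\sigma y_j$ is an $S$-linear map
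$P_2'\to N_1$. Lift it to an $S$-linear map $\tau_j:P_2'\to P_1$ of the
same degree. Because $F$ is free, the rule
\[
y_j(x_1,x_2)=(y_jx_1+\tau_jx_2,\ y_jx_2)
\]
makes $P_1\oplus P_2'$ an $F$-module. It is an extension of $P_2'$ by
$P_1$, so it is in $\CC$ and is free over $R$. The map
$(x_1,x_2)\mapsto q_1x_1+\sigma x_2$ is an $F$-linear surjection onto $N$.
Thus $N$ is in $\CQ$.

Now let $\bar A$ be the quotient of $A/\fa A$ by the nilpotent ideal
$J(A/\fa A)$. It is nonzero, and no nonzero element of $R$ is a zero
divisor on it. So $\Gamma\bar A$ is its double dual over $R$, which is
finitely generated and free because $R$ has two variables. Hence
$\Gamma\bar A$ is in $\CQ$.

Since $A^0$ is local, $A$ has a unique maximal graded left ideal.
Therefore $\CC$ has just one simple object up to shift. It is a quotient
of $\Gamma\bar A$, and so every object of finite length is in $\CQ$. For
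large $j$, the submodule $\fm^j\Gamma\bar A$ is contained in $\bar A$ with
finite codimension, and it is a quotient of a sum of shifts of
$\Gamma\bar A$. Hence $\bar A$ is in $\CQ$. Finally, every object of $\CC$
has a finite filtration by finitely generated $\bar A$-modules.
\end{proof}

\begin{thm}\label{thm:thick}
For $n$ sufficiently large and $B=F/K^n$, the surjection $B\to A$ extends
to a homomorphism of $S$-algebras $\Gamma B\to A$ with nilpotent kernel.
\end{thm}

\begin{proof}
We first remove the torsion. Since $I(A)$ has finite length,
$I(A)\cap\fa^jA=0$ for some $j$. Choose a surjection $P\to A/\fa^jA$ in
$\CC$ with $P$ free over $R$. Let $A_1=F/K_1$ be the image of
\[
F\longrightarrow A/I(A)\times\End^*_R(P).
\]
An element of $K_1$ maps into both $I(A)$ and $\fa^jA$. So
$K_1\subseteq K$, and $K_1$ contains a power of $K$. The only associated
prime of $\End^*_R(P)$ in $S$ is $\fa$. Thus $A_1\subseteq\Gamma A_1$, and
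by Lemma \ref{lem:curve}(b) we have $\dim S/(\fp+\fa)\geq 1$ for every
associated prime $\fp$ of $A_1$.

We claim that $\HHH^1_\fm(A_1)\to\HHH^1_\fm(A_1/\fa^iA_1)$ is injective for
large $i$. The kernels form a descending chain in an artinian module. So
it is enough to show that a homogeneous $b\in\Gamma A_1$ whose class is in
all the kernels belongs to $A_1$. For each $i$, the elements $a\in A_1$ of
degree $|b|$ with $b-a\in\Gamma(\fa^iA_1)$ form a nonempty affine subspace
of a finite dimensional vector space. These subspaces decrease with $i$,
so some $a$ lies in all of them.

Suppose that $b\neq a$. Then $b-a$ has a nonzero $S$-multiple $x$ in
$A_1$. Choose an associated prime $\fp\supseteq\Ann(x)$ of $A_1$ and a
graded prime $\fq\neq\fm$ containing $\fp+\fa$. For each $i$, some power
of $\fm$ multiplies $x$ into $\fa^iA_1$. So the image of $x$ in
$(A_1)_\fq$ lies in $\bigcap_i\fa^i(A_1)_\fq$, which is zero by Krull's
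theorem. This contradicts $\Ann(x)\subseteq\fq$ and proves the claim.

For such an $i$, choose a surjection $P'\to A_1/\fa^iA_1$ in $\CC$ with
$P'$ free over $R$. Let $n$ be so large that $K^n\subseteq K_1$ and
$K^nP'=0$. Then $B\to A_1/\fa^iA_1$ factors through $P'$ as a map of
$F$-modules, and $\HHH^1_\fm(P')=0$. By the claim,
$\HHH^1_\fm(B)\to\HHH^1_\fm(A_1)$ is zero. By \eqref{eq:gamma}, the
homomorphism $\Gamma B\to\Gamma A_1$ has image in $A_1$. Its kernel is
nilpotent, and so is the kernel of $A_1\to A$.
\end{proof}

Next we allow the algebra to be periodic in negative degrees.

\begin{cor}\label{cor:thick}
Suppose that $A$ is admissible, $A^0$ is local and $J(A)$ is nilpotent.
Then there are a finite algebra $B$ over a polynomial ring and a
homomorphism $\Gamma B\to A$ with nilpotent kernel, such that $A$ is the
sum of the images of $B$ and $\Gamma J(B)$.
\end{cor}

\begin{proof}
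Let $S_0$ and $\zeta$ be as in Definition \ref{def:adm}. Choose $N\geq0$
so that $\zeta:A^n\to A^{n+|\zeta|}$ is bijective for $n<-N$. Let $D^n$ be
the space of sequences $x=(x_0,x_1,\dots)$ with $x_i\in A^{n-i|\zeta|}$
and $x_i=\zeta x_{i+1}$. Then $D=\sum D^n$ is an $A$-bimodule on which
$\zeta$ acts bijectively, and the $D^n$ have bounded $k$-dimension. The
map $\pi(x)=x_0$ is a bimodule map $D\to J(A)$ whose image contains
$A^{<-N}$. Also $\pi(x)x'=x\pi(x')$, because
$x_0x_i'=\zeta^ix_ix_i'=x_ix_0'$.

Let $A'$ be the subalgebra generated by $A^{\geq-N}$. The quotient
$A'/(A'\cap J(A))=A/J(A)$ is finite over $S_0$, so $A'$ is finite by Lemma
\ref{lem:finite}. Theorem \ref{thm:thick}, applied to $A'$, gives a finite
$S$-algebra $B'$ and a homomorphism $\phi:\Gamma B'\to A'$. Make
$C=\Gamma B'\oplus D$ an $S$-algebra by the rule
\[
(b,x)(b',x')=\bigl(bb',\ \phi(b)x'+x\phi(b')+\pi(x)x'\bigr).
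\]
Let $D_0=A'D^{\geq0}A'$. Since $D^{\geq0}$ is finitely generated over
$k[\zeta]$ and $\pi(D_0)\subseteq A'$, the same rule makes
$B=B'\oplus D_0$ a finite $S$-algebra. The map $B\to C$ has torsion kernel
and cokernel. Moreover $\Gamma D=D$, because the image of $S_0$ in $A'$ is
finite over $S$. Hence $\Gamma B=C$, and
$D=\Gamma D_0\subseteq\Gamma J(B)$.

The homomorphism $(b,x)\mapsto\phi(b)+\pi(x)$ maps $B'\oplus D$ onto
$A'+\pi(D)=A$. If $(b,x)$ is in its kernel, then $\phi(b)\in J(A)$. So
some power of the kernel lies in $D$. The ideal $D$ is nilpotent, since
$\pi(D)$ is.
\end{proof}

\section{Constructing the modules}\label{sec:modules}
In this section we produce a module whose complete cohomology ring lies,
up to a nilpotent ideal, between $B$ and $\Gamma B$.

Let $G_1$ be either an elementary abelian $p$-group or $\GL_n(q)$, where
$q$ is a prime power with $q\equiv1\pmod{2p}$. Then $\HHH^*(G_1,k)$ is the
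tensor product of a polynomial ring $S$ and a finite dimensional exterior
algebra. For $\GL_n(q)$ this is a theorem of Quillen \cite{Q}, and the
variables of $S$ have degrees $2,4,\dots,2n$. In the elementary abelian
case they all have degree $\delta$, where $\delta=2$ if $p$ is odd and
$\delta=1$ if $p=2$.

Put $G_0=G_1\times(\bZ/p)^2$ and $G=G_0\times\bZ/p$. The ring
$H=\HHH^*(G_0,k)$ is a finitely generated free module over $T=S[s,t]$,
where $|s|=|t|=\delta$, and $H=T\oplus\fn$ for a nilpotent ideal $\fn$.
Let $c_1,\dots,c_r$ be the variables of $T$. Let $\Sigma$ be the
commutative ring $T[\eta]/(\eta^2)$, with $|\eta|=1$.

Let $Q$ be the tensor product of $r$ minimal injective resolutions of $k$
over $kG_0$. It is again an injective resolution of $k$. As in the
multiple complexes of \cite{BCm}, we let $c_i$ act by a representing chain
map on the $i^{th}$ factor, so that these actions commute. Let $\Xi$ be
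the exterior algebra on generators $\xi_i$ of degree $|c_i|-1$, and let
$\partial_i$ be the contraction that removes $\xi_i$. For a finitely
generated $T$-module $W$, define $X(W)=W\otimes\Xi\otimes Q$, with
differential
\[
d(w\otimes\omega\otimes x)=
\sum_i\bigl(c_iw\otimes\partial_i\omega\otimes x
-w\otimes\partial_i\omega\otimes c_ix\bigr)
+(-1)^{|\omega|}w\otimes\omega\otimes dx .
\]
It is a bounded below complex of finitely generated injective
$kG_0$-modules (compare \cite{AI}).

If $W$ is a $\Sigma$-module, put
\[
\tilde\eta(w\otimes\omega\otimes x)
=(-1)^{|\omega|+|x|}\,\eta w\otimes\omega\otimes x.
\]
This operator has square zero and anticommutes with $d$. Write the group
algebra of the last factor of $G$ as $k[z]/(z^p)$. Then
\[
Y(W)=X(W)\otimes k[z]/(z^p), \qquad\text{with differential}\quad
d\otimes1+\tilde\eta\otimes z,
\]
is a complex of injective $kG$-modules. A homogeneous $\Sigma$-linear map
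$f$, of any degree, induces a chain map $Y(f)=f\otimes1$. Both $X$ and $Y$
are exact, so they take short exact sequences to triangles.

\begin{lemma}\label{lem:Y}
Let $W$ be a finitely generated $\Sigma$-module.
\begin{enumerate}
\item[(a)] $Y(W)$ is in the thick subcategory of the derived category
generated by $k$. If $W$ has finite length, then $Y(W)$ is zero in the
stable category.
\item[(b)] There are natural isomorphisms of right $H$-modules
\[
\HHH^*(G,Y(W))\cong\HHH^*(G_0,X(W))\cong W\otimes_TH,
\]
under which $\tilde\eta$ acts by $w\otimes h\mapsto(-1)^{|h|}\eta w\otimes h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $X(T)$ is the Koszul resolution of the $T$-module $Q$. So
multiplication $X(T)\to Q$ is a $T$-linear quasi-isomorphism. Since $W$
has a finite free resolution over $T$, the complex $X(W)$ is in the thick
subcategory generated by $k$. Up to shift, $X(k)$ is the tensor product of
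the cones of the $c_i$, so it is stably zero. Hence so is $X(W)$ when $W$
has finite length. This proves (a) if $\eta W=0$, because $k[z]/(z^p)$ has
trivial composition factors. The general case follows from the exact
sequence $0\to\eta W\to W\to W/\eta W\to0$.

The first isomorphism in (b) holds because the fixed points of $\bZ/p$ on
$Y(W)$ form the complex $X(W)\otimes z^{p-1}\cong X(W)$. The equality
$X(W)=W\otimes_TX(T)$ gives a natural map
$W\otimes_TH\to\HHH^*(G_0,X(W))$. It is bijective for free $W$. As $H$ is
flat over $T$, it is bijective for all $W$, by induction on the projective
dimension. The formula for $\tilde\eta$ follows, since $T$ is concentrated
in even degrees when $p$ is odd.
\end{proof}

The ring $T\subseteq\HHH^*(G,k)$ acts centrally on all Ext groups over
$kG$. By Lemma \ref{lem:Y}, each $\Ext^*_{kG}(Y(W),Y(W'))$ is finitely
generated over $T$.

\begin{prop}\label{prop:psi}
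There are $T$-linear maps
\[
\Psi:\Ext^*_{kG}(Y(W),Y(W'))\longrightarrow\Hom^*_\Sigma(W,W'),
\]
compatible with composition, such that $\Psi(Y(f))=f$. When $W=W'$, the
kernel of $\Psi$ is nilpotent.
\end{prop}

\begin{proof}
Let $g:Y(W)\to Y(W')$ be a chain map, and write
$g(x\otimes1)=\sum g_i(x)\otimes z^i$. Comparing the coefficients of $1$
and $z$ in the chain map condition, we get
\[
g_0d=dg_0,\qquad g_0\tilde\eta-\tilde\eta g_0=dg_1-g_1d.
\]
The map $W\otimes_TH\to W'\otimes_TH$ induced by $g$ is the one induced by
$g_0$. So it is $H$-linear and commutes with $\tilde\eta$. Let $\Psi(g)$
be its reduction modulo $\fn$. This is a $\Sigma$-linear map $W\to W'$,
and the first assertions are clear.

Suppose that $\fn^N=0$. A product of $N$ elements of the kernel induces
zero on $\HHH^*(G,Y(W))$. Since $Y(W)$ is in the thick subcategory
generated by $k$, the ideal of such maps is nilpotent, by the ghost lemma
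\cite{Ch}.
\end{proof}

The three extra variables $s,t,\eta$ are enough to encode any algebra.

\begin{lemma}\label{lem:wild}
Let $B$ be a finite $S$-algebra, on which $s$ and $t$ act as zero. There
are an exact $S$-linear functor $U\mapsto W(U)$, from finitely generated
right $B$-modules to $\Sigma$-modules, and a homomorphism of $T$-algebras
\[
\rho:\End^*_\Sigma(W(B))\longrightarrow B
\]
with nilpotent kernel, such that $\rho(W(\lambda_b))=b$. Here $\lambda_b$
is left multiplication by $b$. As an $S$-module, $W(U)$ is a finite sum of
shifts of $U$.
\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_m$ be homogeneous generators of $B$ over $S$.
Choose a finite graded set $V$ and elements $\nu_{ab}\in B$ of degree
$|a|-|b|-1$, for $a,b\in V$, with two properties: every $\beta_j$ is one
of the $\nu_{ab}$, and the pairs with $\nu_{ab}=1$ are the edges of a
connected graph on $V$.

For example, start with a long chain of vertices $a_i$ of degree $i$,
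for $|i|\leq L$, with entry $1$ at each $(a_i,a_{i-1})$. For each $j$ add
vertices $b_j$ and $b_j'$, of degrees $|\beta_j|+1$ and $0$. Put the entry
$\beta_j$ at $(b_j,b_j')$ and the entry $1$ at $(b_j,a_{|\beta_j|})$ and
$(b_j',a_{-1})$. Let all other entries be zero.

Choose distinct scalars $\alpha_a\in k$ for $a\in V$. On
$U^V=\bigoplus_{a\in V}a\otimes U$, define operators of degrees $0$ and
$-1$ by
\[
\alpha(a\otimes x)=\alpha_a\,a\otimes x,\qquad
\nu(a\otimes x)=\sum_b b\otimes x\nu_{ab}.
\]
Let $e=2/\delta$ and $W(U)=U^V\otimes k[t]/(t^{e+1})$. Let $s$ act as
$t\alpha$ and $\eta$ as $t^e\nu$. These have the correct degrees, and
$s\eta=\eta s=\eta^2=0$. So $W(U)$ is a $\Sigma$-module.

A homogeneous endomorphism of $W(B)$ has the form $f=\sum t^if_i$ with
$f_i\in\End^*_S(B^V)$. Since $f$ commutes with $s$ and $\eta$, the map
$f_0$ commutes with $\alpha$ and $\nu$. The first condition says that $f_0$
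is diagonal, with entries $g_a\in\End^*_S(B)$. The second says that
$g_b(x\nu_{ab})=g_a(x)\nu_{ab}$ for all $a$, $b$ and $x$. So the $g_a$ are
all equal, and they are right $B$-linear. Put $\rho(f)=g_a(1)$. The kernel
consists of the $f$ with $f_0=0$, so it is nilpotent.
\end{proof}

\begin{thm}\label{thm:realize}
Let $B$ be a finite $S$-algebra. There are a module $M$ for
$G=G_1\times(\bZ/p)^3$ and homomorphisms of algebras
\[
B\longrightarrow\hE_M\overset{\Phi}{\longrightarrow}\Gamma B
\]
whose composition is the natural map. The kernel of $\Phi$ is nilpotent
and contains $I$. The image of $\Phi$ contains $\Gamma J(B)$.
\end{thm}

\begin{proof}
Write $YW(U)$ for $Y(W(U))$, and let $M$ be a module stably isomorphic to
$YW(B)$. The first homomorphism is $b\mapsto YW(\lambda_b)$. The map from
$\Ext^*$ to $\wExt^*$ is bijective in large degrees, so it becomes an
isomorphism under the transform $\Gamma$ for $T$. Thus Proposition
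\ref{prop:psi} gives maps
\[
\widehat\Psi:\wExt^*_{kG}(Y(W),Y(W'))\to\Gamma\Ext^*_{kG}(Y(W),Y(W'))
\to\Gamma\Hom^*_\Sigma(W,W'),
\]
compatible with composition. Let $\Phi=\Gamma\rho\circ\widehat\Psi$. Note
that $s$ and $t$ act nilpotently on $B$ and on every $W(U)$, so for these
modules and the maps between them the transforms for $S$ and $T$ agree.
The map $\Phi$ is a composition of three homomorphisms. The first has
kernel $I$, and all three kernels are nilpotent, by Theorem
\ref{thm:nilJ}, Proposition \ref{prop:psi} and Lemma \ref{lem:wild}.

Now let $U=J(B)$, with inclusion $\iota:U\to B$. Choose a homogeneous
$\zeta\in S$ of positive degree such that $U/\zeta U$ has finite length.
Then $\Gamma U=U[\zeta^{-1}]$. Multiplication by $\zeta$ on $W(U)$ has
kernel and cokernel of finite length, so $YW(\zeta)$ is a stable
isomorphism by Lemma \ref{lem:Y}(a). For homogeneous $x\in U$, regard
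$\lambda_x$ as a map $B\to U$, and let
\[
g=YW(\zeta)^{-j}\,YW(\lambda_x)\in\wExt^*_{kG}(YW(B),YW(U)).
\]
Then $\zeta^j\widehat\Psi(g)=W(\lambda_x)$. Since $\zeta$ acts bijectively
on $\Gamma\Hom^*_\Sigma(W(B),W(U))$, it follows that $\widehat\Psi(g)$ is
the image of $\zeta^{-j}x$ under the transform of the map
$x\mapsto W(\lambda_x)$. Hence $\Phi(YW(\iota)g)=\zeta^{-j}x$.
\end{proof}

\section{The rings that occur}
We can now assemble the main results.

\begin{thm}\label{thm:main}
The following conditions on a graded algebra $A$ are equivalent.
\begin{enumerate}
\item There are a finite group $G$ and an indecomposable $kG$-module $M$,
neither projective nor periodic, such that $A$ is the quotient of
$\hE_M/I$ by a nilpotent ideal.
\item $A$ is admissible, $A^0$ is local and $J(A)$ is nilpotent.
\end{enumerate}
When they hold, one may take $G=\GL_n(q)\times(\bZ/p)^3$, for any prime
power $q\equiv1\pmod{2p}$ and any sufficiently large $n$.
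\end{thm}

\begin{proof}
Corollary \ref{cor:necessary} shows that (1) implies (2). Assume (2), and
let $B$ and $\Gamma B\to A$ be as in Corollary \ref{cor:thick}, with $B$
finite over $k[x_1,\dots,x_d]$. Choose distinct positive integers $n_i$
such that $|x_i|$ divides $2n_i$, and let $n\geq\max n_i$. Let $S$ be the
polynomial part of the cohomology of $G_1=\GL_n(q)$. Send its variable of
degree $2n_i$ to the power of $x_i$ of that degree, and send the other
variables to zero. This makes $B$ a finite $S$-algebra, and does not
change $\Gamma B$ or $J(B)$.

Let $M$ be given by Theorem \ref{thm:realize}. The composition
$\hE_M/I\to\Gamma B\to A$ has nilpotent kernel. It is surjective, because
the image of $\Phi$ contains $\Gamma J(B)$ and the image of $B$. So the
stable endomorphism ring of $M$ is local. After its projective summands
are removed, $M$ is indecomposable and not projective. It is not periodic,
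since $J(A)\neq A$ means that the $A^j$, for $j\geq0$, have unbounded
$k$-dimension.
\end{proof}

The statement for ordinary cohomology follows.

\begin{cor}\label{cor:ordinary}
A nonzero, nonnegatively graded algebra $A$ is the quotient of $\CE_M$ by a
nilpotent ideal, for some indecomposable $M$ that is neither projective
nor periodic, if and only if $A$ is finite over a polynomial ring, $A^0$
is local and $J(A)$ is nilpotent.
\end{cor}

\begin{proof}
For such $M$, the map $\CE_M\to\hE_M^{\geq0}$ is surjective. Its kernel
lies in the radical of $\End_{kG}(M)$, so it is nilpotent. The conditions
are therefore necessary by Theorem \ref{thm:nilJ} and Lemma
\ref{lem:quot}. They are sufficient by Theorem \ref{thm:main}.
\end{proof}

\begin{thm}\label{thm:reduced}
A graded algebra $A$ is isomorphic to $\CE_M/\Rad\CE_M$, for some finite
group $G$ and indecomposable $kG$-module $M$, if and only if one of the
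following holds.
\begin{enumerate}
\item $A=k$.
\item $A=k[t]$, where $t$ has any positive degree.
\item $A$ is nonnegatively graded, semiprime and finite over a polynomial
ring, $A^0$ is local, and $\dim A/P\geq2$ for every minimal prime $P$.
\end{enumerate}
The three cases occur for $M$ projective, periodic, and neither,
respectively.
\end{thm}

\begin{proof}
The projective case is clear. The third case follows from Corollary
\ref{cor:ordinary} and Lemma \ref{lem:primes}.

If $M$ is indecomposable and periodic, then some element of $\HHH^*(G,k)$
of positive even degree is a central unit in $\hE_M$ \cite[\S5.10]{Be}.
The homogeneous nonunits span an ideal, which is nilpotent by Lemma
\ref{lem:pigeon}. The quotient is a graded division algebra with $k$ in
degree zero, so it is $k[t,t^{-1}]$. Hence $\CE_M/\Rad\CE_M=k[t]$.

Conversely, make $B=k[t]$ a finite algebra over the polynomial part of the
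cohomology of $\GL_n(q)$, as in the proof of Theorem \ref{thm:main}. Here
$J(B)=B$. So Theorem \ref{thm:realize} gives a surjection
$\hE_M\to k[t,t^{-1}]$ with nilpotent kernel. The nonprojective part of
$M$ is indecomposable, has period exactly $|t|$, and has the required
cohomology ring.
\end{proof}

For an elementary abelian group, $\CE_M$ is finite over a polynomial ring
with variables of degree $\delta$. In large degrees this is the only
restriction, and a single group serves for all algebras of a given
dimension.

\begin{thm}\label{thm:elem}
Let $B$ be a finite algebra over a polynomial ring with $d$ variables of
degree $\delta$, and let $E=(\bZ/p)^{d+3}$. There are a $kE$-module $M$, a
nilpotent ideal $N$ of $\hE_M$ and a homomorphism $B\to\hE_M/N$ that is
bijective in all large degrees. If $B$ has depth at least two, then $B$
embeds as a subalgebra of $\hE_M$, and $\hE_M=B\oplus N$.
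\end{thm}

\begin{proof}
Apply Theorem \ref{thm:realize} with $G_1=(\bZ/p)^d$, and let $N$ be the
kernel of $\Phi$. By \eqref{eq:gamma}, the map $B\to\Gamma B$ is bijective
in large degrees, and in all degrees if the depth is at least two.
\end{proof}

\section{Examples}
We end with three illustrations of the range of the theorems.

\subsection{Commutative rings.}
Let $A$ be a reduced, finitely generated, commutative, nonnegatively
graded algebra with $A^0=k$, and suppose that $A$ is not $k$ or $k[t]$. By
Theorem \ref{thm:reduced}, $A$ has the form $\CE_M/\Rad\CE_M$ with $M$
indecomposable exactly when $\Proj A$ has no isolated points. So every
homogeneous coordinate ring of every irreducible projective variety
occurs. The rings $k[t^2,t^3]$ and $k[a,b,c]/(ac,bc)$ do not.

The coordinate ring
\[
A=k[a,b,c,d]/(ac,ad,bc,bd)
\]
of two disjoint lines does occur. Thus the connectedness theorem of
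\cite{C84} does not extend from the variety of a module to the spectrum of
its cohomology ring. This example also shows that the thickenings of
Section \ref{sec:thick} have to be noncommutative, even when $A$ is
commutative. For any commutative thickening $B$, the ring $\Gamma B$ has
an idempotent that separates the lines, and so it has no homomorphism to
$A$ with nilpotent kernel.

\subsection{Central simple algebras.}
Let $L$ be a finitely generated field of positive transcendence degree
over $k$, and let $D$ be a central simple $L$-algebra with basis
$d_1,\dots,d_m$. Let $Z$ be the homogeneous coordinate ring of a
projective model of $L$. Its graded ring of fractions is $L[x,x^{-1}]$.
Choose a nonzero homogeneous $h\in Z$ of positive degree which multiplies
all the structure constants of $D$ into $Z$. Then
\[
A=Z+Zhd_1+\dots+Zhd_m\subseteq D[x,x^{-1}]
\]
is a prime algebra with $A^0=k$, finite over $Z$ and of dimension at least
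two. So $A=\CE_M/\Rad\CE_M$ for an indecomposable $M$. We recover $D$ by
inverting the nonzero homogeneous elements of $Z$ and taking degree zero.

\subsection{Periodic streaks.}
Let $N$ be any finite dimensional, graded, nilpotent algebra without unit.
Let
\[
A=k[u,v]\oplus N[u,u^{-1}],
\]
where $u$ and $v$ are central of positive degree and $vN=0$. Then $A$ is
admissible, with $\zeta=u$. Also $A^0$ is local, and $J(A)=N[u,u^{-1}]$ is
nilpotent. So $A$ is a quotient of $\hE_M/I$ for an indecomposable $M$.
The periodic streak of \cite[Section 6]{C22} is generated by the elements
of large negative degree, so it maps onto $N[u,u^{-1}]$. The streak is
proved there to be nilpotent. We see that every such $N[u,u^{-1}]$ is a
quotient of the streak of some indecomposable module.

\end{document}
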